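\documentclass[10pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newcommand{\bvec}{\overleftarrow}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FN}{F_N}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\mm}{\mathfrak m}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn-rem}[thm]{Definition-Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title{Graph towers of bounded rank and their ergodic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\'edaride, Hilion and Lustig showed that the invariant measures on the lamination of an expanding graph tower are all given by vector towers. We determine how large the cones of vector towers and of measures can be if the level graphs have rank $N\ge3$. The maximal dimension is $2N-1$ in general, and $2N-2$ for towers of homotopy equivalences.

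As an application we find the maximal number of ergodic currents dual to a tree in the boundary of Outer space. It is $2N-2$ for free trees and for arational trees, and $2N-1$ for trees with cyclic point stabilizers.
\end{abstract}

\maketitle

\section{Introduction}

The problem treated here belongs to symbolic dynamics as much as to the geometry of free groups: how many ergodic measures can live on a lamination that unfolds through graphs of bounded rank?

B\'edaride, Hilion and Lustig \cite{BHL} describe a lamination $\Lambda$ by an expanding \emph{graph tower}
\[
\bvec\Gamma:\qquad \ldots\longrightarrow\Gamma_2\longrightarrow\Gamma_1\longrightarrow\Gamma_0 .
\]
Their main theorem gives a linear surjection $\mm$ from the cone $\V(\bvec\Gamma)$ of \emph{vector towers} onto the cone $\M(\Lambda)$ of invariant measures. It bounds the dimension of both cones by the number of edges of the level graphs. For graphs of rank $N$ without vertices of valence $\le2$ this bound is $3N-3$. We replace it by the optimal one.

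\begin{thm}[see Theorem \ref{main}]\label{short}
For expanding graph towers with level graphs of rank $N\ge3$, the cones $\V(\bvec\Gamma)$ and $\M(\Lambda)$ are simplicial, and their maximal dimension is exactly $2N-1$. For towers of homotopy equivalences it is exactly $2N-2$. Both values occur with $\Lambda$ minimal.
\end{thm}

\subsection*{Currents dual to a tree}
Question 10.18 of \cite{BHL} asks for the maximal number of ergodic currents dual to a tree $T\in\partial CV_N$ whose action is free or has cyclic point stabilizers, and proposes the bound $\frac32(N-1)$. The unfolding method of Coulbois and Hilion \cite{CH2} gives the bound $3N-3$ for free trees (see \cite[\S10.3.3]{BHL}). The best result known to us is due to Bestvina, Field and Kwak \cite[Theorem B]{BFK}: for arational trees and $N\ge5$ the maximum lies between $2N-6$ and $2N-1$. We obtain the exact values. Ergodic currents are always counted up to scaling.

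\begin{thm}\label{trees}
Let $N\ge3$ and $T\in\partial CV_N$.
\begin{enumerate}
\item If $T$ is free or arational, then at most $2N-2$ ergodic currents are dual to $T$. Equality holds for some tree which is both free and arational.
\item If all point stabilizers of $T$ are trivial or cyclic, then at most $2N-1$ ergodic currents are dual to $T$. Equality holds for some such tree.
\end{enumerate}
\end{thm}

A non-cyclic point stabilizer gives infinitely many ergodic dual currents, so the hypothesis in (2) cannot be weakened.

\subsection*{Currents and length measures}
It is asked in \cite{BFK} whether a non-geometric arational tree always has as many ergodic dual currents as ergodic length measures. Our examples show that it does not.

\begin{cor}\label{lengths}
For every $N\ge3$ there is a free arational $\FN$-tree with $2N-2$ ergodic dual currents and at most $N$ ergodic non-atomic length measures.
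\end{cor}

{\it Several ideas below come from earlier work. That distinct ergodic measures occupy distinct edges is the transverse decomposition of Namazi, Pettet and Reynolds \cite{NPR}. Ordering these edges to obtain an increasing chain of subgraphs is the method by which \cite{BFK} reach $2N-1$. Proposition \ref{circles} refines that method by extracting legal circles, and these yield the step to $2N-2$. The eventual injectivity of $\mm$ was observed for $S$-adic sequences of finite alphabet rank in \cite{BHL2}. Our use of rapidly growing twists follows the surface examples of \cite{Ga,LLR}, and pairing an unfolding sequence with a folding sequence follows \cite{BGT}. Subsection \ref{wh} is inspired by the splitting induction of \cite{CHR,CH2}.}

\medskip\noindent
\emph{Organization of the paper:} Section \ref{results} fixes the notation and states the main result. Sections \ref{lifts} and \ref{upper} prove the upper bounds for towers, and section \ref{examples} constructs the extremal towers. Section \ref{applications} deals with trees.

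\section{Statement of results}\label{results}

\subsection{The set-up}
All graphs are finite. The \emph{rank} of a graph is its first Betti number. A \emph{core graph} has no vertex of valence $0$ or $1$; it may be empty or disconnected. A \emph{circle} is an embedded loop, and a \emph{line} is a biinfinite reduced edge path. We write $\bar\gamma$ for the inverse of a path $\gamma$, $|\gamma|$ for its length, and $|\gamma|_w$ for the number of occurrences of $w$ in $\gamma$.

An \emph{invariant measure} for a graph $\Gamma$ is a finite Borel measure $\mu$ on the space of lines which is invariant under shift and inversion. Ergodicity refers to both maps. If $\mu(\gamma)$ denotes the measure of the cylinder of $\gamma$, then the Kirchhoff rule $\mu(\gamma)=\sum_e\mu(\gamma e)$ holds, the sum being over the reduced extensions of $\gamma$. Distinct ergodic probability measures are mutually singular. If a lamination $\Lambda$ carries exactly $d$ of them, then $\M(\Lambda)$ is a simplicial cone of dimension $d$.

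A \emph{graph tower} $\bvec\Gamma$ consists of connected graphs $\Gamma_n$ and compatible maps $f_{m,n}:\Gamma_n\to\Gamma_m$, for $0\le m\le n$, which send vertices to vertices and edges to non-trivial reduced paths. Put $f_n=f_{0,n}$. We assume that the inessential vertices of \cite{BHL} have been erased, so that $\bvec\Gamma$ is \emph{expanding} if $\min_e|f_n(e)|\to\infty$. A path in $\Gamma_0$ is \emph{used} if it occurs in $f_n(e)$, for some oriented edge $e$ of $\Gamma_n$, for infinitely many $n$. The \emph{used lamination} $\Lambda$ consists of the lines all of whose finite subpaths are used.

A \emph{vector tower} $\bvec v$ is a sequence of non-negative vectors $\vec v_n$, indexed by the unoriented edges of $\Gamma_n$, such that $\vec v_m=M(f_{m,n})\vec v_n$, where $M(f_{m,n})$ is the transition matrix.

\begin{thm}[{\cite[Theorem 2.9]{BHL}}]\label{old}
For an expanding graph tower, the formula
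\[
\mm(\bvec v)(\gamma)=\lim_{n\to\infty}\sum_{e}\vec v_n(e)\,|f_n(e)|_\gamma ,
\]
summed over the oriented edges of $\Gamma_n$, defines a linear surjection $\mm:\V(\bvec\Gamma)\to\M(\Lambda)$. In particular $\mm(\bvec v)(e)=\vec v_0(e)$ for every edge $e$ of $\Gamma_0$.
\end{thm}

\subsection{The main result}

\begin{thm}\label{main}
Let $\bvec\Gamma$ be an expanding graph tower with used lamination $\Lambda$, and let $N\ge2$.
\begin{enumerate}
\item If infinitely many $\Gamma_n$ have rank $\le N$, then $\V(\bvec\Gamma)$ and $\M(\Lambda)$ are simplicial cones of dimension at most $2N-1$. The map $\mm$ becomes an isomorphism after finitely many bottom levels are deleted.
\item If the $\Gamma_n$ have rank $N$ and the $f_{m,n}$ are homotopy equivalences, then both dimensions are at most $2N-2$.
\item For every $N\ge2$ both cones have dimension $2N-1$ for some tower of immersions of rank $N$. For every $N\ge3$ both have dimension $2N-2$ for some tower as in (2). In all these examples $\Lambda$ is minimal.
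\end{enumerate}
\end{thm}

\section{Lifted measures and legal circles}\label{lifts}

\begin{defn-rem}
(1) A \emph{graph over $\Gamma_0$} is a connected graph $G$ with a map $f:G\to\Gamma_0$ sending each edge to a single edge. A line in $G$ is \emph{legal} if its image is reduced, and a circle is legal if its image is cyclically reduced.

\smallskip\noindent
(2) A \emph{lift} of an invariant measure $\mu$ is an invariant measure $\nu$ on the legal lines of $G$ with $f_*\nu=\mu$. Thus $\mu(w)=\sum_{f(\gamma)=w}\nu(\gamma)$. The \emph{width} of $\nu$ is $\max_e\nu(e)$, and its \emph{supporting graph} is the core graph formed by the edges of positive measure. If $f$ is a homotopy equivalence, then it is injective on legal lines, so lifts are unique.

\smallskip\noindent
(3) Let $G'\subseteq G$ be a core graph containing the supporting graph of $\nu$. Cut $G'$ at its vertices of valence $\ge3$, and at one vertex of each component that is a circle. The pieces are the \emph{long edges}. There are at most $3N$ of them if $G$ has rank $\le N$. All non-trivial subpaths of a long edge $E$ have measure $\nu(E)$.
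\end{defn-rem}

\begin{lem}\label{disjoint}
Let $\nu,\nu'$ be lifts of distinct ergodic probability measures $\mu,\mu'$, and let $E$ be a long edge of a core graph containing both supporting graphs. For $1\le m\le|E|$ one has
\[
(|E|-m+1)\min(\nu(E),\nu'(E))\ \le\ \eta_m:=\sum_{|w|=m}\min(\mu(w),\mu'(w)),
\]
and $\eta_m\to0$ as $m\to\infty$.
\end{lem}

\begin{proof}
The subpaths of $E$ of length $m$ are pairwise distinct. Hence $\mu(w)\ge\nu(E)|f(E)|_w$, and likewise for $\mu'$. Summing over $w$ gives the inequality.

Let $\varepsilon>0$. Since $\mu$ and $\mu'$ are mutually singular, some clopen set has $\mu$-measure $>1-\varepsilon$ and $\mu'$-measure $<\varepsilon$. After a shift it is a union of cylinders of length $m$, for every large $m$. For such $m$ we get $\eta_m<2\varepsilon$.
\end{proof}

\begin{prop}\label{circles}
Let $\mu_1,\dots,\mu_k$, with $k\ge1$, be distinct ergodic probability measures for $\Gamma_0$. Let $G_n$ be graphs over $\Gamma_0$ of rank $\le N$, and suppose that each $\mu_i$ has lifts to the $G_n$ whose widths tend to $0$. Let $H_n\subseteq G_n$ be core graphs, possibly empty, with a bounded number of edges.

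Then for every $R$ and all sufficiently large $n$, the graph $G_n$ contains at least
\[
k-N+1-\chi(H_n)
\]
legal circles of length $\ge R$ which are disjoint from each other and from $H_n$.
\end{prop}

\begin{proof}
It suffices to show that every subsequence has a further subsequence on which the claim holds, so we pass to subsequences freely. We write $\nu_i$ for the lift of $\mu_i$ to $G_n$. Let $G_n'$ be the union of $H_n$ and the supporting graphs of the $\nu_i$. We may assume that the pairs $(G'_n,H_n)$, divided into long edges, are all identified with one pair $(G',H)$. Only the lengths and measures then depend on $n$.

Since $\sum_E2|E|\nu_i(E)=1$, we may assume that for each $i$ a fixed long edge $E_i$ satisfies
\begin{equation}\label{mass}
|E_i|\,\nu_i(E_i)\ge\frac1{6N}.
\end{equation}
As the widths tend to $0$, we have $|E_i|\to\infty$. We may further assume that $|E_1|\le\dots\le|E_k|$, and that
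\[
t_i(\gamma):=\lim_{n\to\infty}|E_i|\,\nu_i(\gamma)\in[0,\infty]
\]
exists for every reduced path $\gamma$ of long edges. Let $K_i$ be the union of the long edges with $t_i>0$. By the Kirchhoff rule, a path with $t_i>0$ lies in $K_i$ and extends to a longer path with $t_i>0$. So $K_i$ is a core graph, and it contains $E_i$.

For $j<i$, Lemma \ref{disjoint} gives $|E_i|\min(\nu_i(E_i),\nu_j(E_i))\to0$. With (\ref{mass}) this yields $|E_j|\nu_j(E_i)\le|E_i|\nu_j(E_i)\to0$, so $E_i\not\subseteq K_j$. Also $E_i\not\subseteq H$, because $|E_i|\to\infty$. The core graphs $J_i=H\cup K_1\cup\dots\cup K_i$ therefore form a strictly increasing chain
\[
H=J_0\subsetneq J_1\subsetneq\dots\subsetneq J_k .
\]

Every vertex of $J_i$ outside $J_{i-1}$ is incident to at least two new half-edges. Hence $\chi(J_i)\le\chi(J_{i-1})$, with equality only if the new edges form circles that are components of $J_i$. Since $\chi(J_k)\ge1-N$, equality holds for at least $k-(\chi(H)+N-1)$ indices $i$.

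For each such $i$ let $C_i$ be the new circle containing $E_i$. It is disjoint from $J_{i-1}$, so from $H$ and from the earlier circles. Its length tends to infinity. It is a component of $K_i$, so $t_i$ is positive on arbitrarily long paths winding around $C_i$. Thus $C_i$ is legal for large $n$.
\end{proof}

\section{Upper bounds for graph towers}\label{upper}

Proposition \ref{circles} gives $k\le2N-1$ at once. In the case of equality it produces $N$ disjoint legal circles, and we show that a fold cannot change these.

\begin{prop}\label{fold}
Let $\ldots\to G_1\to G_0$ be homotopy equivalences between connected graphs of rank $N$ which send edges to edges. Suppose that $k$ distinct ergodic probability measures for $G_0$ have lifts to the $G_n$ whose widths tend to $0$. Then $k\le2N-2$.
\end{prop}

\begin{proof}
By \cite{St}, each map $G_{n+1}\to G_n$ is a composition of folds followed by an embedding. Each fold identifies two edges with the same initial vertex and distinct terminal vertices. Insert the intermediate graphs into the sequence, and push the lifts forward to them. Lifts are unique, and pushing forward cannot decrease the width. So the widths still tend to $0$, and we may assume that every map is a fold or an embedding.

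Suppose $k\ge2N-1$. By Proposition \ref{circles} there is $n_0$ such that $G_n$ contains $N$ disjoint legal circles for all $n\ge n_0$, and their lengths tend to infinity with $n$. As $G_n$ has rank $N$, collapsing these circles gives a tree. So they are the only circles of $G_n$, and all other edges are separating.

Let $n>n_0$, and let $G_n\to G_{n-1}$ fold two edges $e,e'$ with initial vertex $v$ and terminal vertices $w\ne w'$. We claim that no circle $C$ contains both $w$ and $w'$. If one did, then $\bar ee'$ together with an arc of $C$ would show that $e$ and $e'$ are non-separating. Each would then lie on a circle meeting $C$, hence on $C$. So $C$ would contain $\bar ee'$ and would not be legal.

Thus the fold is injective on every circle. It follows that every circle of $G_n$ maps homeomorphically to a circle of $G_{n_0}$. This bounds its length, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1) and (2)]
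Subdivide the level graphs so that the level maps send edges to edges. Every finite subpath of a leaf of $\Lambda$ is the image of a path in $\Gamma_n$, so by compactness every leaf is the image of a legal line in $\Gamma_n$. The preimage of $\Lambda$ among these lines is a compact extension of $\Lambda$. Hence every invariant probability measure on $\Lambda$ has a lift to $\Gamma_n$. An original edge $e$ is subdivided into $|f_n(e)|$ edges of equal measure, so the widths of the lifts tend to $0$.

A graph of rank $\le N$ has at most $N$ disjoint circles. Proposition \ref{circles}, with $H_n$ empty, therefore gives $\dim\M(\Lambda)\le2N-1$ in case (1). Proposition \ref{fold} gives $\dim\M(\Lambda)\le2N-2$ in case (2).

Return to the unsubdivided graphs and delete the levels below $n$. The resulting tower is expanding, has the same cone $\V=\V(\bvec\Gamma)$, and has a used lamination $\Lambda_n$ obeying the same bound. By Theorem \ref{old}, the projection $\bvec v\mapsto\vec v_n$ factors through the surjection $\V\to\M(\Lambda_n)$, so its rank obeys this bound too. On the linear span of $\V$, the kernels of these projections decrease with $n$ and have trivial intersection. Hence $\dim\V$ obeys the bound, and the projection is injective for large $n$. For such $n$ the map $\V\to\M(\Lambda_n)$ is an isomorphism, so $\V$ is simplicial.
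\end{proof}

\section{Towers with the maximal number of ergodic measures}\label{examples}

\subsection{Two criteria}
Consider the following property of a tower:
\begin{enumerate}
\item[(P)] Every path $f_m(e)$ occurs, up to inversion, in the image of every edge of every sufficiently high level.
\end{enumerate}
Every leaf of $\Lambda$ contains images of edges of all levels. So for an expanding tower with (P), every leaf contains every $f_m(e)$ up to inversion, and $\Lambda$ is minimal.

Next, give positive weights to the edges of $\Gamma_0$, and let $\|\cdot\|$ be the weighted $\ell^1$-norm. For a path $\gamma$, let $\|\gamma\|$ be the norm of its vector of unoriented edge counts, and let $[\gamma]$ be that vector divided by its norm. If the count vector of $\gamma$ is $v'+v''$, where $v'$ is a positive multiple of $[\gamma']$, $v''\ge0$ and $\|v''\|\le\delta\|v'\|$, then
\begin{equation}\label{close}
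\|[\gamma]-[\gamma']\|\le2\delta .
\end{equation}
We put $\delta_j=2^{-j-4}$, so that $4\sum_{j\ge0}\delta_j=\frac12$.

\begin{lem}\label{many}
Let $\bvec\Gamma$ be expanding, and let $e_1,\dots,e_d$ be distinct unoriented edges of $\Gamma_0$. Suppose that for each $i$ there are edges $e$ of arbitrarily high levels $n$ with $\|[f_n(e)]-[e_i]\|\le\frac12$. Then $\dim\V(\bvec\Gamma)\ge\dim\M(\Lambda)\ge d$.
\end{lem}

\begin{proof}
Along a subsequence, the frequencies of subpaths in these paths $f_n(e)$ and their inverses converge to an invariant measure $\mu_i$. Only used paths have positive limit frequency, so $\mu_i\in\M(\Lambda)$. The normalized vector $v_i$ of edge measures of $\mu_i$ lies within $\frac12$ of $[e_i]$. Hence $\|\sum c_iv_i\|\ge\frac12\sum|c_i|$, and the $\mu_i$ are linearly independent.
\end{proof}

\subsection{Immersions}
Let $N\ge2$. Let $\Gamma$ have vertices $1,\dots,N$, a loop $y_i$ at each vertex $i$, and an edge $b_i$ from $i$ to $i+1$ for $i<N$. Define loops $c(y_i)=y_i$ and $c(b_i)=b_iy_{i+1}\bar b_iy_i$. In $\Gamma$ any oriented edge can be continued by a reduced path to any other. So for each of the $2N-1$ edges $e$ there are paths $\alpha_e,\beta_e$ such that $\alpha_e\,c(e)^q\beta_e$ is reduced for all $q\ge1$, begins and ends with $e$, and crosses all edges. Put
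\[
\Gamma_n=\Gamma,\qquad f_{n,n+1}(e)=\alpha_e\,c(e)^{q_n(e)}\beta_e .
\]
These maps are immersions, and they form an expanding tower with (P). We require
\[
\|f_n(\alpha_e)\|+\|f_n(\beta_e)\|\le\delta_n\,q_n(e)\|f_n(c(e))\|,\qquad
\|f_n(y_i)\|+\|f_n(y_{i+1})\|\le\delta_n\|f_n(b_i)\| .
\]
The second condition is achieved for $n=0$ by the choice of weights. All others are achieved inductively, by choosing first the $q_n(y_i)$ and then the $q_n(b_i)$ large. By (\ref{close}), $[f_n(c(e))]$ lies within $2\delta_n$ of both $[f_{n+1}(e)]$ and $[f_n(e)]$. So $\|[f_n(e)]-[e]\|\le\frac12$ for all $n$ and $e$. Lemma \ref{many} and Theorem \ref{main} (1) show that both cones have dimension $2N-1$.

\subsection{Homotopy equivalences}\label{star}
Let $N\ge3$. The graph $\Gamma_j$ has a central vertex $o$. For $j\le i\le j+N-2$ it has a vertex $v_i$, an edge $u_i$ from $o$ to $v_i$, and a loop $y_i$ at $v_i$. It has one more loop $y_{j+N-1}$, attached at $v_j$. So its rank is $N$.

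Given integers $p_j\ge1$, define $f_{j,j+1}:\Gamma_{j+1}\to\Gamma_j$ by $v_{j+N-1}\mapsto v_j$ and
\begin{equation}\label{rule}
u_{j+N-1}\mapsto u_j\,y_j^{p_j},\qquad
y_{j+N}\mapsto y_{j+1}\,\bar u_{j+1}\,u_j\,y_j\,\bar u_j\,u_{j+1}.
\end{equation}
All other vertices and edges are sent to those of the same name.

\smallskip\noindent
\emph{This is a graph tower.} A \emph{turn} is a pair of distinct oriented edges with the same initial vertex. Call the turns $\{y_j,y_{j+N-1}\}$ and $\{\bar u_j,\bar y_{j+N-1}\}$ of $\Gamma_j$ bad, and all its other turns good. The two paths in (\ref{rule}) take only good turns.

Now replace each oriented edge of $\Gamma_{j+1}$ by the first edge of its image. At $v_{j+1}$ this identifies exactly the two bad pairs, since $y_{j+N}\mapsto y_{j+1}$ and $\bar y_{j+N}\mapsto\bar u_{j+1}$. The three oriented edges at $v_{j+N-1}$ go to $\bar y_j$, $y_{j+N-1}$ and $\bar y_{j+N-1}$, which form only good turns. At all other vertices the map is injective, and the image vertex is not $v_j$. So good turns go to good turns, and all compositions send edges to reduced paths.

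We write $U_i$ and $Y_i$ for the images of $u_i$ and $y_i$ in $\Gamma_0$. Each $Y_i$ is a cyclically reduced loop, because $\{y_i,\bar y_i\}$ is good.

\smallskip\noindent
\emph{The maps are homotopy equivalences.} A basis of $\pi_1(\Gamma_j,o)$ consists of $x_i=u_iy_i\bar u_i$, for $j\le i\le j+N-2$, and $z_j=u_jy_{j+N-1}\bar u_j$. The map $f_{j,j+1}$ sends $x_{j+N-1}$ to $x_j^{p_j}z_jx_j^{-p_j}$, sends $z_{j+1}$ to $x_{j+1}x_j$, and preserves the other $x_i$. So it sends a basis to a basis, and we identify all these groups with $\FN$. Then $\B_j=\{x_j,\dots,x_{j+N-1}\}$ is a basis of $\FN$, the loop $Y_j$ represents the conjugacy class of $x_j$, and
\begin{equation}\label{rec}
x_{j+N-1}=x_j^{p_j+1}\,x_{j-1}\,x_j^{-p_j}\qquad(j\ge1).
\end{equation}

\noindent
\emph{Minimality.} By (\ref{rule}), $Y_{j+N}$ contains $Y_j$, $Y_{j+1}$ and $U_j$, while $U_{j+N-1}$ contains $Y_j^{p_j}$. Every large integer is a non-negative integer combination of $N$ and $N-1$, so (P) holds. We will take $p_j\to\infty$. The tower is then expanding, and $\Lambda$ is minimal.

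\smallskip\noindent
\emph{The measures.} We require for all $j\ge0$ that
\begin{equation}\label{growth}
\|U_j\|\le\delta_j\,p_j\|Y_j\|,\qquad
\|U_j\|+\|Y_j\|+\|Y_{j+1}\|\le\delta_j\|U_{j+1}\| .
\end{equation}
The first condition holds if $p_j$ is large. For $j+1\le N-2$ the second is achieved by the choice of the weights of $u_1,\dots,u_{N-2}$. For $j+1=i+N-1$ with $i\ge0$, its left side involves only edges of $\Gamma_i$, so it holds if $p_i$ is large. Thus (\ref{growth}) holds as soon as each $p_j$ is large enough in terms of $p_0,\dots,p_{j-1}$. By (\ref{close}) we get
\[
\|[U_{j+N-1}]-[Y_j]\|\le2\delta_j,\qquad \|[Y_{j+N}]-[U_{j+1}]\|\le2\delta_j .
\]
Apply these two estimates alternately. For every $m\ge0$ this gives
\[
\|[Y_{r+(2N-2)m}]-[y_r]\|\le\tfrac12\quad(0\le r\le N-1),\qquad
\|[U_{r+(2N-2)m}]-[u_r]\|\le\tfrac12\quad(1\le r\le N-2).
\]
Lemma \ref{many} and Theorem \ref{main} (2) show that both cones have dimension $2N-2$. This completes the proof of Theorem \ref{main}. \qed

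\section{Applications and discussion}\label{applications}

\subsection{Currents and dual laminations}
We consider minimal very small $\FN$-trees $T$, which are the points of the closure of Outer space. Translation length is written $\|g\|_T$. A \emph{marked graph} is a connected core graph $G$ with an identification $\pi_1G=\FN$. Currents on $\FN$ correspond to invariant measures for any marked graph.

A line belongs to the \emph{dual lamination} $L(T)$ if, for every $\varepsilon>0$, each of its finite subpaths occurs in the axis of some $g\ne1$ with $\|g\|_T<\varepsilon$. This does not depend on the marked graph. A current $\mu$ is \emph{dual} to $T$ if it is supported in $L(T)$. Equivalently $\langle T,\mu\rangle=0$, where $\langle\cdot,\cdot\rangle$ is the continuous extension of translation length \cite{KL}.

A line or a current is \emph{carried} by a finitely generated subgroup $A$ if it lifts to the Stallings core graph of $A$. An ergodic current carried by $A$ is induced by an ergodic current on $A$. By continuity of $\langle\cdot,\cdot\rangle$, the former is dual to $T$ if and only if the latter is dual to the minimal $A$-subtree $T_A$. The tree $T\in\partial CV_N$ is \emph{arational} if no leaf of $L(T)$ is carried by a proper free factor.

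\subsection{A free arational tree with $2N-2$ ergodic currents}\label{extremal}
We continue with the tower of subsection \ref{star} and impose one more growth condition. By bounded cancellation there is a number $c_j$ such that a line containing $x_j^{\pm c_j}$ in the basis $\B_{j-1}$ contains $Y_j^{\pm1}$ in $\Gamma_0$. This number depends only on $p_0,\dots,p_{j-1}$. We require
\begin{equation}\label{growth2}
p_j>j+c_j+4N\qquad(j\ge1).
\end{equation}

Put $W_0=1$, $W_j=x_j^{p_j}W_{j-1}$ and $a_j=W_j^{-1}x_jW_j$. Then $W_j=W_{j-1}a_j^{p_j}$. For $i>j$, the element $W_ja_iW_j^{-1}$ is the conjugate of $x_i$ by a word in $x_{j+1},\dots,x_{i-1}$. So $\A_j=\{a_j,\dots,a_{j+N-1}\}$ is a basis, and $W_j\A_jW_j^{-1}$ consists of $x_j$ and a basis of $\langle x_{j+1},\dots,x_{j+N-1}\rangle$. It follows that the maximal powers of $x_j$ in the cyclic $\B_j$-word of an element have the same exponents as the maximal powers of $a_j$ in its cyclic $\A_j$-word.

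By (\ref{rec}) we have $x_{j+1}^{p_{j+1}}x_jx_{j+1}^{-p_{j+1}}=x_{j+1}^{-1}x_{j+N}$. Conjugating by $W_{j+1}$ gives
\begin{equation}\label{inv}
a_j=a_{j+1}^{-1}\,D_j\,a_{j+N}\,D_j^{-1},\qquad D_j=a_{j+2}^{p_{j+2}}\cdots a_{j+N-1}^{p_{j+N-1}} .
\end{equation}
Give $a_i$ the colour $i$ and $a_i^{-1}$ the colour $i+2$, modulo $3$. Call a word \emph{admissible} if $s^{-1}$ and $t$ have different colours whenever $s,t$ are consecutive letters. Admissible words are reduced.

Up to inversion, the two-letter subwords on the right of (\ref{inv}) have the forms $a_i^{-1}a_{i+1}$, $a_ia_i$, $a_ia_{i+1}$ and $a_{i+1}a_i^{-1}$. All of these are admissible. The right side begins with $a_{j+1}^{-1}$, which has the colour of $a_j$, and its inverse begins with $a_{j+2}$, which has the colour of $a_j^{-1}$. So rewriting from $\A_j$ to $\A_{j+1}$ preserves admissibility and causes no cancellation in admissible words.

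Choose positive numbers $\lambda_j$ with
\begin{equation}\label{lam}
\lambda_j=\lambda_{j+1}+2\sum_{i=j+2}^{j+N-1}p_i\lambda_i+\lambda_{j+N}\qquad(j\ge0).
\end{equation}
To find them, solve (\ref{lam}) backwards from positive values at a high index, normalize so that $\lambda_0=1$, and pass to a subsequential limit. If some $\lambda_j$ vanished, then so would all later terms, and hence all earlier ones. The sequence is decreasing, and it tends to $0$ since $\lambda_j\ge3\lambda_{j+2}$.

Let $R_j$ be the rose on $\A_j$ in which $a_i$ has length $\lambda_i$. Its volume is at most $N\lambda_j$. The rewriting maps $R_j\to R_n$ are isometric on admissible paths. The metrics of the universal covers $\widetilde R_j$ pull back to a decreasing sequence of pseudo-metrics on $\widetilde R_0$. Their limit defines an $\R$-tree $T$ with
\[
\|g\|_T=\lim_{j\to\infty}\|g\|_{R_j},\qquad \|x_j\|_T=\|a_j\|_T=\lambda_j .
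\]
It is a union of axes, hence minimal, and it lies in $\partial CV_N$. By (P), every used path occurs in $Y_j^{\pm1}$ for all large $j$. Since $\|x_j\|_T\to0$, we obtain $\Lambda\subseteq L(T)$.

\begin{lem}\label{twist}
No leaf of $L(T)$, written in the basis $\B_j$, contains $x_j^{q}$ with $|q|>4N$.
\end{lem}

\begin{proof}
Otherwise $x_j^q$ occurs in the axis of some $g\neq1$ with $\|g\|_T<\lambda_j$. This $g$ is not conjugate to a power of $x_j$, so its cyclic $\A_j$-word has the form $a_j^qh$.

The bounded cancellation constant of $R_j\to R_n$ is at most the volume of $R_j$ \cite[Lemma 3.1]{BFH}. Thus at most $2N\lambda_j$ is lost at each junction of a reduced concatenation. Applying this to the $2m$ factors of $(a_j^qh)^m$ and letting $m\to\infty$ gives $\|g\|_{R_n}\ge(|q|-4N)\lambda_j\ge\lambda_j$ for all $n\ge j$. This is a contradiction.
\end{proof}

\begin{lem}\label{leaf}
Every leaf $\ell$ of $L(T)$ contains $Y_j^{\pm1}$ for infinitely many $j$.
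\end{lem}

\begin{proof}
Suppose that $\ell$ contains no $Y_j^{\pm1}$ with $j\ge j_0$, where $j_0\ge1$. Let $\omega_j$ be the reduced word of $\ell$ in $\B_j$. For $j\ge j_0$, the powers of $x_j$ in $\omega_{j-1}$ have exponents of absolute value less than $c_j$. The word $\omega_j$ arises from $\omega_{j-1}$ by the substitution
\[
x_{j-1}=x_j^{-p_j-1}\,x_{j+N-1}\,x_j^{p_j}.
\]
Only letters $x_j^{\pm1}$ cancel, since the exponent of a power of $x_j$ between two mutually inverse letters is unchanged. We claim, for $j\ge j_0$:
\begin{enumerate}
\item[$(*)$] If $\omega_{j-1}$ involves $x_{j-1}$, then it involves only $x_{j-1}$ and $x_j$.
\end{enumerate}
Otherwise $\omega_{j-1}$ or its inverse contains $x_{j-1}^{\pm1}x_j^ms$, where $|m|<c_j$ and $s$ is a third letter. This produces in $\omega_j$ a power of $x_j$ with exponent at least $p_j-c_j>4N$, contradicting Lemma \ref{twist}.

Suppose now that $\omega_{j-1}$ involves $x_{j-1}$ for some $j\ge j_0$. By $(*)$, the word $\omega_j$ involves $x_{j+N-1}$ and possibly $x_j$, but no other letter. Since $N\ge3$, we have $x_{j+N-1}\ne x_{j+1}$, so $(*)$ for $j+1$ shows that $\omega_j$ does not involve $x_j$. Then $\ell$ is the axis of $x_{j+N-1}$ and contains $Y_{j+N-1}^{\pm1}$, which was excluded.

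So for all $j\ge j_0$ the word $\omega_{j-1}$ does not involve $x_{j-1}$, and therefore equals $\omega_j$. But then $\omega_{j_0-1}$ involves no letter at all, which is absurd.
\end{proof}

\begin{prop}\label{arational}
The tree $T$ is free and arational. It has at least $2N-2$ ergodic dual currents and at most $N$ ergodic non-atomic length measures.
\end{prop}

\begin{proof}
Suppose that a leaf of $L(T)$ is carried by a finitely generated subgroup $A$. By Lemma \ref{leaf} and (P), the leaf contains $Y_j^{\pm p_j}$ for every $j$. Once $p_j$ exceeds the number of vertices of the Stallings graph of $A$, a non-trivial power of $x_j$ is conjugate into $A$. This applies to all elements of $\B_j$ for large $j$, so $A$ has rank at least $N$ by homology. Thus $A$ is neither cyclic nor a proper free factor. The axis of a non-trivial elliptic element would be a leaf of $L(T)$, so $T$ is free and arational. The $2N-2$ ergodic measures on $\Lambda\subseteq L(T)$ are dual to $T$.

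An invariant non-atomic length measure on $T$ assigns to the image of each edge $a_j$ a number. These numbers satisfy the recurrence (\ref{lam}), so they are linear functions of the first $N$ of them. They determine the measure: every arc of $T$ is covered by finitely many images of edges of $\widetilde R_0$, and these are tiled by images of edges of $\widetilde R_j$, whose lengths tend to $0$. So the cone of such measures has dimension at most $N$.
\end{proof}

\subsection{Whitehead graphs of dual currents}\label{wh}
We turn to the upper bounds. A current $\mu$ is \emph{separable} if it is supported on a proper subgraph of some marked graph. Equivalently, there is a free splitting of $\FN$ that almost no leaf crosses.

The \emph{Whitehead graph} of $\mu$ at a vertex $v$ of a marked graph has as vertices the oriented edges starting at $v$. Two of them, $e$ and $e'$, are joined if $\mu(\bar ee')>0$. If $\mu$ is not separable, then all edges have positive measure and all Whitehead graphs are connected; otherwise one could blow up a vertex to an edge of measure $0$. We call the marked graph \emph{taut} if moreover no Whitehead graph has a cut vertex.

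In this subsection $T$ is any very small tree with dense orbits and with trivial or cyclic point stabilizers. Then arc stabilizers are trivial, and there are finitely many conjugacy classes of point stabilizers \cite{GL}. Let $\overline T$ be the metric completion and $\widehat T=\overline T\cup\partial T$. A \emph{direction} at $z$ is a component of $\widehat T\smallsetminus\{z\}$. The directions generate the observers' topology. We use two known facts.
\begin{enumerate}
\item[(Q1)] The orbit maps extend continuously, for the observers' topology, to an equivariant map $Q:\partial\FN\to\widehat T$. A line $\ell$ lies in $L(T)$ if and only if $Q$ takes the same value at its two ends. This value $Q(\ell)\in\overline T$ depends continuously on $\ell$ for the metric topology. These results of Levitt--Lustig and Coulbois--Hilion--Lustig are collected in \cite[\S2.1]{CH2}.
\item[(Q2)] All fibres of $Q$ are countable, and only countably many have more than two points. This follows from the finiteness of the $Q$-index \cite{CH1}.
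\end{enumerate}
An atom of a current is a periodic line. So an atom of a dual current is the axis of a point stabilizer, and there is at most one unoriented atom with a given $Q$-value. By (Q2), the other leaves with a given $Q$-value form a null set.

\begin{prop}\label{taut}
Let $N\ge2$, and let $\mu$ be a non-separable finite sum of ergodic currents dual to $T$. If some marked graph $G$ is taut for $\mu$, then $T$ is not free, and $\FN$ has no free splitting in which all point stabilizers of $T$ are elliptic.
\end{prop}

\begin{proof}
By a leaf we mean a line of the universal cover $\widetilde G$ in the support of $\mu$. For a vertex or edge $c$ of $\widetilde G$, let $\Omega_c$ be the compact set of $Q$-values of the leaves through $c$. Let $K_c\subseteq\overline T$ be its convex hull, which is a compact tree. Let $P_c\subseteq\Omega_c$ be the finite set of $Q$-values of atoms through $c$.

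No $K_e$ is a point. Otherwise $e$ is crossed by a single unoriented leaf. Following that leaf to the next vertex of valence $\ge3$, we find an edge with only one neighbour in the Whitehead graph, and this neighbour is a cut vertex.

\smallskip\noindent
\emph{Step 1: Straddling edges.} Say that $c$ \emph{straddles} a direction $d$ at $z$ if, among the leaves through $c$, both $\{Q\in d\}$ and $\{Q\notin d\}$ have positive measure. This implies that $K_c$ contains $z$ and meets $d$. It holds whenever $K_c$ meets both $d$ and another direction at $z$.

If a vertex $v$ straddles $d$, then at least two edges at $v$ do. Indeed, a non-straddling edge is either \emph{inner}, with almost all its leaves in $\{Q\in d\}$, or \emph{outer}, with almost none there. No inner edge is joined to an outer one in the Whitehead graph. Each leaf through $v$ crosses two edges at $v$. So if at most one edge straddles, then both kinds occur, and this contradicts tautness.

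Hence the edges straddling $d$ form a forest without vertices of valence $1$. The end $\xi$ of any ray in this forest is a limit of points of $Q^{-1}(d)$, and also of points outside $Q^{-1}(d)$. By (Q1),
\begin{equation}\label{end}
Q(\xi)=z .
\end{equation}
It follows that \emph{no three edges at a vertex have hulls $K_e$ with a common arc.} Otherwise each interior point of that arc would have at least three $Q$-preimages, contradicting (Q2). On the other hand, every interior point of an arc in $K_v$ lies in at least two of the closed subtrees $K_e$ with $e$ at $v$. So every germ of an arc in $K_v$ lies in exactly two of them.

\smallskip\noindent
\emph{Step 2: Exit points.} For an edge $e$ at $v$, an \emph{exit point} of $(e,v)$ is the projection $p$ to $K_e$ of some $x\in\Omega_v\smallsetminus K_e$. It is not an extremal point of $K_v$. The direction at $p$ containing $x$ is straddled by $v$ but not by $e$, so $p$ lies in the hulls of two other edges at $v$. By Step 1, distinct exit points give distinct pairs of edges. Hence $(e,v)$ has finitely many exit points.

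Suppose that an exit point $p$ is extremal in $K_e$, and let $d$ be the direction at $p$ containing $K_e\smallsetminus\{p\}$. Then $v$ straddles $d$. If two edges other than $e$ straddled $d$, then three hulls would share an initial arc of $d$. So $e$ straddles $d$, which means that $p\in P_e$.

There are finitely many orbits of pairs $(e,v)$. So there is $\delta>0$ with the following property, for every exit point $p$ of any $(e,v)$: two distinct directions at $p$ contain points of $K_v$ at distance $>\delta$ from $p$, and the same holds for $K_e$ unless $p\in P_e$.

\smallskip\noindent
\emph{Step 3: All extremal points of $K_v$ lie in $P_v$.} Suppose that $x\notin P_v$ is extremal in $K_v$. By compactness there is a direction $d\ni x$, straddled by $v$, such that $B=K_v\cap d$ has diameter $<\delta$ and misses $P_v$. We use two observations.
\begin{itemize}
\item If $p\in d$, then one of any two directions at $p$ is contained in $d$.
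\item If an edge $e$ straddles $d$, and $(e,w)$ has no exit point in $d$ for an endpoint $w$ of $e$, then $K_e\cap d=K_w\cap d$.
\end{itemize}
By the first observation and the choice of $\delta$, no pair $(e,v)$ has an exit point in $d$. So $K_e\cap d=B$ for each edge $e$ at $v$ that straddles $d$. Let $v'$ be the other endpoint of such an edge. Since $P_e\subseteq P_v$ misses $d$, the pair $(e,v')$ has no exit point in $d$ either. Thus $K_{v'}\cap d=B$.

Arguing at $v'$ as we did at $v$, we find a second straddling edge $e'$ at $v'$ with $K_{e'}\cap d=B$. By Step 1, no third edge at $v'$ has a hull meeting $d$. An atom through $v'$ with $Q$-value in $d$ would therefore cross $e$, which is impossible. So $P_{v'}$ misses $d$, and we can repeat the argument along $e'$.

We obtain a ray in $\widetilde G$ all of whose edges have hulls containing $B$. By (\ref{end}), the $Q$-value of its end equals every interior point of an arc in $B$. This is absurd, and Step 3 is proved.

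In particular $P_v\ne\emptyset$, so $T$ is not free. Moreover all $K_v$ and $K_e$ are finite trees.

\smallskip\noindent
\emph{Step 4: Parity.} For $p\in\overline T$, let $O_p$ be the set of edges $e$ such that $p$ has odd valence in $K_e$. By the last sentence of Step 1, every vertex meets an even number of edges of $O_p$. Since the $K_e$ are finite trees, $O_p$ is finite modulo the stabilizer of $p$. So $O_p$ is either empty or the axis of that stabilizer.

Suppose that all point stabilizers are elliptic in a free splitting with Bass--Serre tree $S$. Map the vertices of $\widetilde G$ equivariantly to vertices of $S$, and fix an edge of $S$. Let $\mathcal E$ be the finite set of edges of $\widetilde G$ whose endpoints are mapped to different sides of it. A line crosses the fixed edge if and only if it contains an odd number of edges of $\mathcal E$. Axes of point stabilizers do not cross it, so every $|O_p\cap\mathcal E|$ is even. This says that the finite chain $\sum_{e\in\mathcal E}K_e$ is a cycle modulo $2$. As it lies in a tree, it is zero.

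Let $\ell$ be a leaf, and suppose that $z=Q(\ell)$ has only two preimages and is neither an extremal point nor a branch point of any $K_e$. Apart from atoms, almost every leaf is of this kind. If $z\in K_e$, then $e$ straddles a direction at $z$, so by (\ref{end}) it lies on $\ell$. The converse is clear. Hence $\ell$ contains an even number of edges of $\mathcal E$. Thus almost no leaf crosses $S$, and $\mu$ is separable, contrary to hypothesis.
\end{proof}

\subsection{Counting the dual currents}
We need two counting lemmas.

\begin{lem}\label{surface}
Let $T$ be dual to a minimal filling measured lamination $\lambda$ on a compact surface with $n\ge1$ boundary components and fundamental group of rank $r$. The ergodic currents dual to $T$ are the boundary curves and the ergodic transverse measures on $\lambda$. Their number is at most $\frac12(3r-3+n)\le2r-1$.
\end{lem}

\begin{proof}
A current is dual to $T$ exactly if its support does not cross $\lambda$. Only countably many lines lie in the complementary regions, and the only periodic ones are the boundary curves. This gives the first claim.

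A lamination without one-sided closed leaves has at most $c$ ergodic transverse measures, where $c$ is the maximal size of a multicurve of two-sided curves. This is due to Levitt for orientable surfaces, and is proved in general in \cite{EGPS}. Cutting along such a multicurve gives pieces of negative Euler characteristic $\chi$, each with at most $3|\chi|$ boundary components. Hence $2c+n\le3(r-1)$. Finally, $n\le r+1$.
\end{proof}

\begin{lem}\label{split}
Let $\FN$ split as a graph of groups whose edge groups are infinite cyclic and elliptic in $T$. Suppose that each vertex group $A$ has at most $2\operatorname{rank}(A)-1$ ergodic currents dual to $T_A$. Then at most $2N-1$ ergodic currents dual to $T$ are carried by vertex groups.
\end{lem}

\begin{proof}
Let $V$ be the number of vertices. By Euler characteristic, $\sum_A(\operatorname{rank}(A)-1)=N-1$. So the vertex groups have at most $2N-2+V$ such currents in total. Each of the $V-1$ edges of a maximal tree provides one of these currents at each of its endpoints, and the two induce the same current on $\FN$ up to scaling. These identifications form a forest, so they lower the count by $V-1$.
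\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}]
We show by induction on $N\ge1$ that a very small tree $T$ with trivial or cyclic point stabilizers has at most $2N-1$ ergodic dual currents, and at most $2N-2$ if it is free. The case $N=1$ is clear. Let $\mu_1,\dots,\mu_k$ be distinct ergodic dual currents, and let $\mu$ be their sum.

The components of a proper core subgraph $H$ of a marked graph represent free factors of smaller rank. If $H$ has rank $r$ and $b\ge1$ components, the induction hypothesis gives
\begin{equation}\label{ind}
\#\{i\mid \mu_i\text{ is supported on }H\}\le
\begin{cases}2r-b&\text{in general,}\\ 2r-2b&\text{if $T$ is free.}\end{cases}
\end{equation}
So we may assume that $\mu$ is not separable. We first suppose that $T$ has dense orbits.

Start with any marked graph $G_0$. If $G_n$ is not taut, then the Whitehead graph at some vertex $v$ has a cut vertex $e$. The other oriented edges at $v$ split into two non-empty sets which are not joined to each other. Replace $v$ by two vertices, one for each set, and replace $e$ by two copies, one starting at each new vertex. This gives a marked graph $G_{n+1}$ with one more edge, and a fold $G_{n+1}\to G_n$. Every leaf of $\mu$ lifts to a legal line: at each crossing of $e$, use the copy belonging to the adjacent edge at $v$. We repeat this unfolding as long as possible.

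\smallskip\noindent
\emph{Case 1: The unfolding never stops.} Normalize the $\mu_i$ to be probability measures for $G_0$. The widths of their lifts are non-increasing in $n$. If they all tend to $0$, then $k\le2N-2$ by Proposition \ref{fold}. Otherwise let $\mu_1,\dots,\mu_s$ be those whose widths stay bounded below.

Fix $i\le s$, and let $\nu^n$ be the lift of $\mu_i$. Pass to a subsequence on which the $G_n$ have the same pattern of long edges, and $\nu^n(\gamma)$ converges to some $t(\gamma)$ for each reduced path $\gamma$ of long edges. The long edges with $t>0$ form a non-empty graph $K$. They have bounded length, since $|E|\nu^n(E)\le1$. So we may assume that $K\to G_0$ does not depend on $n$. Then $t$ defines a non-zero invariant measure on the legal lines of $K$, whose image is bounded above by $\mu_i$. By ergodicity this image is a multiple of $\mu_i$. By uniqueness of lifts, $\nu^n$ is supported on $K$.

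Thus, along a subsequence, the union $H_n$ of the supporting graphs of $\mu_1,\dots,\mu_s$ has boundedly many edges. For large $n$ it is a proper subgraph of $G_n$, say of rank $r$ with $b\ge1$ components. In particular $s<k$, since $\mu$ is not separable. At most $N-r$ disjoint circles avoid $H_n$. So Proposition \ref{circles}, applied to $\mu_{s+1},\dots,\mu_k$, gives
\[
k-s\le(N-r)+(N-1)+(b-r).
\]
Adding (\ref{ind}) yields $k\le2N-1$, and $k\le2N-1-b\le2N-2$ if $T$ is free.

\smallskip\noindent
\emph{Case 2: Some $G_n$ is taut.} By Proposition \ref{taut}, $T$ is not free, and $\FN$ has no free splitting relative to the point stabilizers. We apply \cite[Theorem 5.1]{Gu}. For a minimal action of a finitely generated group with trivial arc stabilizers, and finitely many elliptic subgroups, it gives the following alternative. Either the group splits freely relative to these subgroups, or the tree is a graph of actions whose vertex actions are simplicial, axial, or dual to arational measured foliations on $2$-orbifolds.

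Here the orbits are dense, and $\FN$ contains neither torsion nor $\Z^2$. So all non-degenerate vertex trees $Y$ are as in Lemma \ref{surface}. Let $S$ be the bipartite incidence tree of these subtrees $Y$ and of the points $y$ where they meet. It is a minimal splitting in which all point stabilizers are elliptic. So its edge groups are non-trivial, and they are cyclic because they fix points of $T$. Its vertex groups are the surface groups and cyclic groups.

Let $\ell$ be a leaf of $\mu$ which is not carried by a vertex group. Then either one of its ends is fixed by an edge group, or its two ends are separated by an edge $(Y,y)$ of $S$; see \cite[\S1]{Bo}. In the first case $Q(\ell)$ is one of the points $y$. In the second, the two sides of the edge cover subtrees of $T$ which meet only in $y$, so $Q(\ell)=y$ by (Q1). There are countably many such leaves by (Q2), and none is an atom. Hence every $\mu_i$ is carried by a vertex group, and Lemmas \ref{surface} and \ref{split} give $k\le2N-1$.

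\smallskip\noindent
\emph{Trees without dense orbits.} By \cite{Le}, $T$ is a graph of actions with edges of positive length, whose vertex trees are points or have dense orbits. An element shorter than all these edges lies in a vertex group, so every leaf of $L(T)$ is carried by a vertex group. As $\mu$ is not separable, no edge group is trivial. So $T$ is not free, and the edge groups are infinite cyclic. The vertex groups have rank at most $N$ by Euler characteristic. The cases already treated apply to them, and Lemma \ref{split} gives $k\le2N-1$. This completes the induction.

\smallskip\noindent
\emph{Arational trees and sharpness.} An arational tree which is not free is dual to a minimal filling lamination on a surface with one boundary component \cite[Theorem 1.1]{Re}. Lemma \ref{surface} then gives $k\le\frac12(3N-2)\le2N-2$. Equality in (1) holds for the tree of Proposition \ref{arational}, which also proves Corollary \ref{lengths}.

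For (2), take a sphere with $N+1$ holes. It carries a minimal filling lamination with $N-2$ ergodic transverse measures. For $N=3$ any such lamination will do, and for $N\ge4$ this is \cite[Theorem 9.1]{Ga}. The dual tree has trivial or cyclic point stabilizers. By Lemma \ref{surface} it has $(N+1)+(N-2)=2N-1$ ergodic dual currents.
\end{proof}

\subsection{Further discussion and a question}
Arational trees are indecomposable \cite{Re}, and the dual lamination of a free indecomposable tree is minimal up to diagonal leaves \cite{CHR}. So for free actions, the minimality assumption in the second part of \cite[Question 10.18]{BHL} does not lower the maximum $2N-2$.

We have not determined the corresponding maximum for length measures. By \cite[Theorem A]{BFK} it lies between $2N-6$ and $2N-1$ for $N\ge5$, and Corollary \ref{lengths} shows that the two counts can differ for an individual tree.

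\begin{question}
Is the maximal number of ergodic length measures on an arational $\FN$-tree also $2N-2$, for $N\ge3$?
\end{question}

\end{document}
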